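\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\def\eps{\varepsilon}
\def\dist{\mathtt{d}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\opt}{\mathrm{opt}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$k$-Median clustering under Fr\'echet and Hausdorff distances via compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a $(1+\eps)$-approximation algorithm for $k$-median clustering of $n$ trajectories under the discrete Fr\'echet distance, or of $n$ point sets under the Hausdorff distance, with $m$ points of $\reals^d$ per input and $l$ per center. It runs in time
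$O(nmdkl)+md\cdot\min\{k\eps^{-dl},(klm/\eps)^{l/\eps}\}^{O(k)}$.
For fixed $k$ and $l$, this is a linear time scheme with polynomial dependence on $1/\eps$ in fixed dimension, and a polynomial time scheme in arbitrary dimension. We show that both exponents, $kdl$ and $kl/\eps$, are optimal up to a constant factor under Gap-ETH. We also give the first near-linear time $(1+\eps)$-approximation under the continuous Fr\'echet distance in fixed dimension $d\ge2$, for fixed $k,l,\eps$. The main technique is to describe a near-optimal center by a few input objects and a few bits.
\end{abstract}

\section{Introduction}

We consider $k$-median clustering of trajectories and point sets with centers of bounded complexity. Nath and Taylor~\cite{NT} gave $(1+\eps)$-approximation algorithms for this problem under the discrete Fr\'echet and Hausdorff distances. Their running times are exponential in both $d$ and $1/\eps$. We show that an exponential dependence on either one suffices, and that it need not multiply $n$ (Theorem~\ref{thm:main}). The resulting exponents are optimal under Gap-ETH (Theorem~\ref{thm:hard}). In particular, the assumption of bounded dimension is unnecessary for polynomial time, but cannot be dropped for near-linear time.

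Nath and Taylor asked about extensions to the continuous Fr\'echet distance and to dynamic time warping (DTW). We obtain near-linear time for the former (Theorem~\ref{thm:cont}) and time linear in $n$ for the latter (Corollary~\ref{cor:dtw}). Table~\ref{tab} lists the bounds.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\caption{Time for a $(1+\eps)$-approximation with constant probability. Here $F=(k/\eps)^{O(k/\eps)}(l/\eps)^{O(kdl)}$, $F'=\min\{k\eps^{-dl},(klm/\eps)^{l/\eps}\}^{O(k)}$, and $\tilde O$ hides polylogarithmic factors.}
\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Distance & Our result & Previous best\\ \hline
Discrete Fr\'echet & $O(nmdkl)+mdF'$ & $\tilde O(nm)F$ \cite{NT},\ \ $\tilde O(nm)2^{(dl/\eps)^{O(dl)}}$ \cite{DHPSY}\\ \hline
Hausdorff & $O(nmdkl)+mdF'$ & $nm^{O(dl)}F$ \cite{NT}\\ \hline
Cont.\ Fr\'echet & $\tilde O(nmdkl)+\tilde O(m)(kl/\eps)^{O(kl(d+l^2))}$ & $\tilde O(nm^{O(kl^2)})(dkl/\eps)^{O(dkl/\eps)}$ \cite{CH}\\ \hline
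DTW & $O(nmdkl)+d(klm/\eps)^{O(kl/\eps)}$ & --\\ \hline
\end{tabular}
\end{table}

\paragraph*{Problem definition.}
Let $(X,\dist)$ be a metric space, where distinct points may have distance zero, and let $C\subseteq X$. The input to the \emph{$(k,C)$-median} problem is a multiset $P$ of $n$ elements of $X$. We seek a set $Y\subseteq C$ of at most $k$ centers minimizing $\sum_{p\in P}\dist(p,Y)$, where $\dist(p,Y)=\min_{c\in Y}\dist(p,c)$. As in~\cite{NT}, $T$ and $U$ denote the trajectories and the finite point sets in $\reals^d$, and $T^l$ and $U^l$ those with at most $l$ points. Each input has at most $m$ points.

\paragraph*{Challenges and ideas.}
Covering a ball of centers takes a number of balls exponential in $d$. Under the continuous Fr\'echet distance no bounded number suffices~\cite{DKS}. We therefore replace the coverability condition of~\cite{NT} by \emph{compressibility}: every center has a substitute that is nearly as close to each input, and that can be rebuilt from a few inputs and a few bits. The best such solution for a small random sample is then good for all of $P$.

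In high dimension, we show that every vertex can be replaced by a mean of $O(1/\eps)$ input points. Under the continuous Fr\'echet distance, a vertex may lie anywhere along an arbitrarily long input edge. We extend the preceding edge of the center until some input curve can no longer follow it. That single curve determines a location near which the vertices can be placed.

The lower bound uses the fact that each center vertex must be close to \emph{some} point of an input. This is a disjunction over $m$ options, and one vertex can make $\Theta(1/\eps)$ such choices at once.

\paragraph*{Previous work.}
Driemel, Krivo\v{s}ija and Sohler~\cite{DKS} introduced centers of bounded complexity, and gave a near-linear time scheme for the continuous Fr\'echet distance with $d=1$. For $d\ge2$, Buchin, Driemel and Rohde~\cite{BDR} obtained centers with $2l-2$ vertices, and Cheng and Huang~\cite{CH} obtained $l$ vertices. Both analyze shortcuts of an optimal center, as we do, and in both the exponent of $m$ grows with $k$ and $l$. For DTW with $k>1$, the algorithms of~\cite{BDGPR,CKPR} have larger approximation factors.

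For the discrete Fr\'echet distance, Driemel et al.~\cite{DHPS,DHPSY} removed the exponential dependence on $k$, at the price of a doubly exponential dependence on $dl$. Their method applies whenever the centers have bounded doubling dimension. It remains faster than ours when $k$ is very large compared with $d$, $l$ and $1/\eps$.

Coresets for curves are given in~\cite{CDRSS,MRSS}. In fixed dimension they could replace our sampling step for trajectories at a polylogarithmic loss. In high dimension, the subspace approximation of~\cite{MRSS} has $1/\eps^2$ in the exponent. The closest result to our Lemma~\ref{lem:mean} is due to Shenmaier~\cite{She19}. For $N$ given points, he constructs $(N/\eps)^{O(\eps^{-1}\log(1/\eps))}$ candidates that approximate every point of space with respect to all $N$ distances. We remove the logarithm from the exponent, as a tight bound requires.

\section{Preliminaries, definitions and an overview}

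We use the real RAM with square roots, and assume $0<\eps\le1/2$.

\paragraph*{Distances.}
A \emph{correspondence} between two point sets is a set of pairs in which every point of both sets occurs. The Hausdorff distance $\dist_H$ is the minimum over correspondences of the largest Euclidean distance within a pair. The discrete Fr\'echet distance $\dist_F$ of two sequences is the same minimum over order-preserving correspondences, so $\dist_H\le\dist_F$. DTW is defined like $\dist_F$, with the sum in place of the maximum. The continuous Fr\'echet distance $\dist_C$ of two polygonal curves is the infimum of $\sup_t\norm{\tau(t)-\sigma(t)}$ over their continuous monotone parametrizations.

\paragraph*{Simplification and compression.}
A \emph{$\beta$-simplification} of $p\in X$ is a center $\tilde p\in C$ with $\dist(p,\tilde p)\le\beta\,\dist(p,c)$ for all $c\in C$. It satisfies
\begin{equation}\label{eq:simp}
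\dist(\tilde p,c)\le(1+\beta)\,\dist(p,c)\qquad\text{for all }c\in C.
\end{equation}
Throughout, $\beta\ge1$ is an absolute constant. Appendix~\ref{app} computes simplifications for $\dist_H$, $\dist_F$ and $\dist_C$.

To include DTW, we allow the objective $\cost(Y)=\sum_{p\in P}\phi(p,Y)$ for any $\phi$ with $\dist\le\phi\le\kappa\dist$. Except in Corollary~\ref{cor:dtw}, we take $\phi=\dist$ and $\kappa=1$.

\begin{definition}[Compressibility]
$(X,C,\phi)$ is \emph{$(h,g)$-compressible} for $\eps$ if there is a \emph{decoder} $\Gamma:X^h\times[g]\to C$ with the following property. For every finite nonempty $S\subseteq X$ and every $c\in C$, some $c'\in\Gamma(S^h\times[g])$ satisfies
\begin{equation}\label{eq:good}
\phi(p,c')\le(1+\eps)\,\phi(p,c)\qquad\text{for all }p\in S.
\end{equation}
\end{definition}

Thus $c'$ is described by naming $h$ members of $S$ and supplying $\log_2g$ bits.

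\paragraph*{Algorithm overview.}
All our upper bounds come from the following algorithm.
\begin{enumerate}
\item Let $A=\{\tilde p\}$ for an arbitrary $p\in P$. Repeat $100k$ times: draw $p\in P$ with probability proportional to $\dist(p,A)$, and add $\tilde p$ to $A$. Stop early if $W=\sum_p\dist(p,A)$ is zero.
\item Partition $P$ by nearest member of $A$, and let $n_p$ be the size of the part containing $p$. Let $\mu$ be the distribution proportional to $\dist(p,A)/W+1/n_p$, where $0/0=0$. Draw $p_1,\dots,p_s$ independently from $\mu$.
\item Among all sets $Y$ of at most $k$ centers decoded from the sample, return one that minimizes $\est(Y)=\frac1s\sum_{i}\phi(p_i,Y)/\mu(p_i)$.
\end{enumerate}
Section~\ref{sec:samp} analyzes this algorithm, and Section~\ref{sec:comp} gives two tools for compression. Sections~\ref{sec:disc} and~\ref{sec:cont} apply them, and Section~\ref{sec:hard} proves the lower bounds.

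\section{Clustering via sampling}\label{sec:samp}

The analysis combines adaptive sampling~\cite{ADK}, sensitivity sampling~\cite{LS} and the sample compression argument of Littlestone and Warmuth~\cite{LW}.

\begin{lemma}\label{lem:sens}
With probability at least $9/10$, there is $B=O(\kappa k)$ such that $\phi(p,Y)\le B\mu(p)\cost(Y)$ for all $p\in P$ and all sets $Y\subseteq C$ of at most $k$ centers.
\end{lemma}

\begin{proof}
Take an optimal solution for $\dist$, with value $\opt$, centers $c_i$ and clusters $P_i$. Let $r_i$ be the average distance from $P_i$ to $c_i$. Call $P_i$ \emph{settled} if $\dist(c_i,A)\le2(1+\beta)r_i$. Settled clusters contribute at most $(3+2\beta)\opt$ to $W$.

Suppose $P_i$ is unsettled, so that $D=\dist(c_i,A)>4r_i$. It contributes at most $\frac54D|P_i|$ to $W$. At least half of its points are within $2r_i$ of $c_i$, and these contribute at least $\frac14D|P_i|$. Drawing one of them settles $P_i$, by~\eqref{eq:simp}. So while $W>\alpha\,\opt$, where $\alpha=6+4\beta$, each round settles a new cluster with probability at least $1/10$. The expected number of such rounds is at most $10k$. By Markov's inequality, Step~1 ends with $W\le\alpha\,\opt$ with probability at least $9/10$.

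Assume this, and let $W_Y=\sum_q\dist(q,Y)\ge W/\alpha$. If $a\in A$ is nearest to $p$, averaging the triangle inequality over the part of $p$ gives $\dist(a,Y)\le(W+W_Y)/n_p$. Hence
\[
\dist(p,Y)\le(\alpha+1)W_Y\big(\dist(p,A)/W+1/n_p\big).
\]
The last factor sums to at most $|A|+1=O(k)$ over $P$. Now use $\dist\le\phi\le\kappa\dist$.
\end{proof}

\begin{theorem}\label{thm:frame}
Let $(X,C,\phi)$ be $(h,g)$-compressible for $\eps\le1/10$. For a suitable $s=(\kappa kh\log(2g)/\eps)^{O(1)}$, the algorithm returns a $(1+5\eps)$-approximation with probability at least $4/5$. It uses $O(k)$ simplifications, $O(nk)$ evaluations of $\dist$, and $(gs^h)^{O(k)}$ evaluations of $\Gamma$ and $\phi$.
\end{theorem}

\begin{proof}
Condition on the event of Lemma~\ref{lem:sens}. For a fixed $Y$, each term $\phi(p_i,Y)/\mu(p_i)$ has mean $\cost(Y)$ and lies in $[0,B\,\cost(Y)]$.

A candidate $Y$ is specified by $kh$ indices in $[s]$ and $k$ members of $[g]$. Fix such a specification and condition on the samples it names. Then $Y$ is fixed and the other samples are independent. If $s\ge kh/\eps$, there are at least $(1-\eps)s$ of them. By Hoeffding's inequality, $\est(Y)\ge(1-\eps)^2\cost(Y)$ except with probability $e^{-\eps^2s/B^2}$. Likewise, a fixed optimal solution $Y^*$ has $\est(Y^*)\le(1+\eps)\cost(Y^*)$ except with that probability. We choose $s$ so that $((gs^h)^k+1)e^{-\eps^2s/B^2}\le1/10$.

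Compressing each center of $Y^*$ with respect to the sample gives a candidate with estimate at most $(1+\eps)\est(Y^*)$. So the ratio is at most $(1+\eps)^2/(1-\eps)^2\le1+5\eps$.
\end{proof}

\section{Compressing cluster centers}\label{sec:comp}

Our first tool says that two inputs reveal the location and the scale of a center. Related discretizations appear in~\cite{NT,She21,DHPSY}.

\begin{lemma}\label{lem:scale}
Let $\phi=\dist$, let $p\in S$ be closest to $c\in C$, and let $r=\dist(p,c)$. Either $c'=\tilde p$ satisfies~\eqref{eq:good}, or there is $q\in S$ such that $\Delta=\dist(q,\tilde p)$ satisfies $\dist(\tilde p,c)<2\Delta$ and $\eps\Delta\le2(1+\beta)r$.
\end{lemma}

\begin{proof}
Let $q$ violate~\eqref{eq:good}, so $\dist(q,c)<\Delta/(1+\eps)$. The triangle inequality gives $\eps\Delta/2\le\dist(\tilde p,c)<2\Delta$. Now apply~\eqref{eq:simp}.
\end{proof}

The second tool is a multiplicative relative of Maurey's approximate Carath\'eodory theorem.

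\begin{lemma}\label{lem:mean}
Let $Q\subset\reals^d$ be finite and nonempty, let $c\in\reals^d$, and let $N\ge2$. There are $q_1,\dots,q_N\in Q$, not necessarily distinct, whose mean $x$ satisfies
\[
\norm{q-x}^2\le\tfrac{N+1}{N-1}\norm{q-c}^2\qquad\text{for all }q\in Q.
\]
\end{lemma}

\begin{proof}
Put $c$ at the origin and write $M=\frac1N\sum_i\norm{q_i}^2$. Choose the $q_i$ to minimize $\Phi=\norm x^2+M/N$. Fix $q\in Q$, and replace a uniformly random $q_i$ by $q$. This moves $x$ by $(q-q_i)/N$, and $\mathbb E\norm{q-q_i}^2=\norm{q-x}^2+M-\norm x^2$. The expected change of $\Phi$ is nonnegative. Multiplying it by $N^2$ gives
\begin{align*}
0&\le2N\langle x,q-x\rangle+\big(\norm{q-x}^2+M-\norm x^2\big)+\big(\norm q^2-M\big)\\
&=(N+1)\big(\norm q^2-\norm x^2\big)-(N-1)\norm{q-x}^2.\qedhere
\end{align*}
\end{proof}

\section{Clustering discrete Fr\'echet and Hausdorff distances}\label{sec:disc}

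\begin{lemma}\label{lem:disc}
Let $N=\lceil1/\eps\rceil+1$. For inputs with at most $m$ points, both $(T,T^l,\dist_F)$ and $(U,U^l,\dist_H)$ are (i) $(2,\eps^{-O(dl)})$-compressible and (ii) $(lN,lm^{lN})$-compressible. Part (ii) also holds for DTW.
\end{lemma}

\begin{proof}
(i) We may assume the second alternative of Lemma~\ref{lem:scale}, and we name $p$ and $q$. Each point of $c$ is within $2\Delta$ of a point of $\tilde p$. The indices of these points of $\tilde p$ can be taken nondecreasing, after reordering $c$ in the Hausdorff case. There are at most $4^l$ such index sequences. Round each point of $c$ to a grid with cell diameter $\eps^2\Delta/(2+2\beta)\le\eps r$. By a volume bound there are $\eps^{-O(d)}$ choices per point. The center moves by at most $\eps r$, and all of $S$ is at distance at least $r$ from $c$. This gives~\eqref{eq:good}.

(ii) Let $Q$ contain all points of all members of $S$. Replace each point of $c$ by the mean from Lemma~\ref{lem:mean}. Since $\frac{N+1}{N-1}\le(1+\eps)^2$, every pair of every correspondence is stretched by a factor of at most $1+\eps$. The new center is described by its number of points, at most $lN$ members of $S$, and one index into each.
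\end{proof}

One distance or simplification takes $O(mld)$ time. Applying Theorem~\ref{thm:frame} with $\eps/5$ and the better part of Lemma~\ref{lem:disc} gives the following.

\begin{theorem}\label{thm:main}
With probability at least $4/5$, a $(1+\eps)$-approximate $(k,T^l)$-median under the discrete Fr\'echet distance, or $(k,U^l)$-median under the Hausdorff distance, can be computed in time
\[
O(nmdkl)+md\cdot\min\Big\{k^{O(k)}(1/\eps)^{O(kdl)},\ (klm/\eps)^{O(kl/\eps)}\Big\}.
\]
\end{theorem}

DTW lies between $\dist_F$ and $(m+l)\dist_F$. Taking $\dist=\dist_F$ and $\kappa=m+l$ gives the next bound.

\begin{corollary}\label{cor:dtw}
With probability at least $4/5$, a $(1+\eps)$-approximate $(k,T^l)$-median under DTW can be computed in time $O(nmdkl)+d(klm/\eps)^{O(kl/\eps)}$.
\end{corollary}

\paragraph*{Remark.}
The case $m=l=1$ is Euclidean $k$-median, where we get $O(ndk)+d(k/\eps)^{O(k/\eps)}$. This nearly matches the conditional lower bound $2^{(k/\eps)^{1-o(1)}}$ of Karthik and Minzer~\cite{KM}, who quote $2^{\tilde O(k/\eps^2)}$ as the best upper bound. With one more logarithm in the exponent, this case also follows from~\cite{She19} and dimension-free coresets.

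\section{Clustering continuous Fr\'echet distance}\label{sec:cont}

We assume $l\ge2$, since the two Fr\'echet distances agree for $l=1$. A \emph{motion} on a directed line or segment is a continuous function of time that never moves backward. The following lemma lets a center switch between parallel lines.

\begin{lemma}\label{lem:diag}
Let $f_0,f_1$ be motions on two lines with the same direction, possibly the same line. Suppose $\norm{f_i(t)-\tau(t)}\le r$ for $i=0,1$ and $t\in[t_0,t_1]$, and $\norm{f_0(t_0)-f_1(t_1)}>2r$. Then some motion traversing the segment from $f_0(t_0)$ to $f_1(t_1)$ is within $r$ of $\tau(t)$ for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Write $f_0(t)=f_0(t_0)+a(t)u$ and $f_1(t)=f_1(t_1)-b(t)u$, where $u$ is the common direction. Here $a\ge0$ is nondecreasing, $b\ge0$ is nonincreasing, and $a+b>0$ by the last hypothesis. So $\lambda=a/(a+b)$ rises monotonically from $0$ to $1$. The point $(1-\lambda)f_0(t)+\lambda f_1(t)$ is within $r$ of $\tau(t)$, and it equals $(1-\lambda)f_0(t_0)+\lambda f_1(t_1)$.
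\end{proof}

\paragraph*{Setup.}
Fix $S$ and a center $\sigma\in T^l$ to be compressed. We may assume the second alternative of Lemma~\ref{lem:scale}. Name $p$ and $q$, put $\pi=\tilde p$, and scale so that $2\Delta=1$. Then $\dist_C(\pi,\sigma)<1$, and every curve of $S$ is at distance $\Omega(\eps)$ from $\sigma$. Let $S'$ consist of $\pi$ and the curves of $S$ within $3/\eps$ of $\sigma$. For a large absolute constant $C_0$, put
\[
R=C_0l/\eps^2,\qquad\delta=1/R,\qquad H=R^{3l+5}.
\]
The constants in the error bounds below do not depend on $C_0$.

Parametrize $\pi$ by arc length on $[0,L]$. If $L\le1$, every vertex of $\sigma$ is within $2$ of $\pi(0)$, and we only need the final rounding described below. Otherwise parametrize $\sigma$ on $[0,L]$ so that $\norm{\sigma(t)-\pi(t)}\le1$. Each vertex of either curve gets a \emph{time} at which it is visited, and the end vertices get times $0$ and $L$.

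A modification of $\sigma$ has \emph{error} $\eta$ if it increases $\sup_t\norm{\sigma(t)-\pi(t)}$, and $\dist_C(\tau,\sigma)$ for each input curve $\tau\in S'$, by at most $\eta$. Our modifications will have total error $O(l\delta)$. Thus $\norm{\sigma(t)-\pi(t)}\le2$ throughout, and~\eqref{eq:good} holds for the input curves in $S'$. It holds for the rest of $S$ because $\sigma$ moves by at most $3$.

A quantity is \emph{known} if the decoder can compute it from the curves and bits supplied so far. Our goal is to make the time of every vertex of $\sigma$ known up to $O(1)$. Each vertex is then within $O(1)$ of a known point of $\pi$, and $O(d\log R)$ bits round it with error $\delta$. We use two simple facts.
\begin{itemize}
\item[(F1)] If $\sigma$ and $\pi$ are both straight on a time interval of length $\Lambda\ge R$, their unit directions there differ by $O(1/\Lambda)$.
\item[(F2)] If a vertex is within $\eta$ of the segment joining its neighbors, it can be deleted while moving each point of the curve by at most $\eta$. (Map its two edges affinely into that segment.)
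\end{itemize}

The at most $2l$ vertex times of $\sigma$ and $\pi$ are called \emph{marks}. A \emph{group} is a set of consecutive marks. A \emph{window} for a group is a known interval $I$ of length $|I|\ge1$ that contains the group and is at distance at least $H^2|I|$ from all other marks. A window may be arbitrarily long compared with its group. The next lemma repairs this.

\begin{lemma}\label{lem:step}
Let a group with window $I$ contain a vertex of $\sigma$. With error $O(\delta)$, its vertices of $\sigma$ can be replaced by at most as many new ones, keeping all other vertices and their times, so that the following holds. After naming two curves and supplying $O(d\log R)$ bits, the new group lies in a known interval $I'$ of length at most $H|I|$, all of whose points are within $H|I|$ of $I$. Moreover, either
\begin{itemize}
\item[(a)] $|I'|\le H(D'+1)$, where $D'$ is the diameter of the new group, or
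\item[(b)] the new group has a single vertex of $\sigma$, and its time is known up to $O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the first and last marks of the group, and let $D=b-a$. Parametrize each input curve $\tau\in S'$ on $[0,L]$ so that $\norm{\tau(t)-\sigma(t)}\le r_\tau$, where $r_\tau\le\dist_C(\tau,\sigma)+2\delta$ is a multiple of $\delta$. For $\pi$, keep the parametrization and round the supremum up to get $r_\pi$. All $r_\tau$ are at most $R/10$.

\smallskip\noindent\emph{Extending the incoming edge.}
If $a=0$, put $t^-=0$ and say that there is no left side. Otherwise, let $a^*$ be the first mark of $\pi$ in the group, or $\max I$ if there is none. From time $\min I-H^2|I|$, the curve $\pi$ is straight until $a^*\ge a$, and $\sigma$ runs along a line $\ell$ until $a$. Call the line of this edge of $\pi$ the \emph{axis}. Let $x$ be the coordinate along it, with $x(\pi(t))=t$ on the edge. By (F1), $O(d\log R)$ bits specify a line $\hat\ell$ parallel to the axis that is within $\delta$ of $\ell$ throughout the slab $|x-\min I|\le5H|I|$. Indeed, we may pass it through a grid point within $\delta/2$ of $\sigma(\min I)$.

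Let $x_0=\min I-2H|I|$. An \emph{entry} of $\tau\in S'$ is the first point with $x=x_0$ after some point with $x\le x_0-H|I|$. Before each entry $\pi$ crosses the level $x_0-H|I|/2$ upward, and between two entries it crosses downward. So $\tau$ has at most $l$ entries. One of them occurs at a time $t_0=t_0(\tau)$ within $R$ of $x_0$.

Let $t_\tau$ be the largest time such that some motion $f_\tau$ on $\hat\ell$ stays within $r_\tau+\delta$ of $\tau$ during $[t_0,t_\tau]$. Projecting $\sigma$ onto $\hat\ell$ shows that $t_\tau\ge a$. Given $\tau$, $r_\tau$ and the index of the entry, the point $\tau(t_\tau)$ is found by one scan. This is because a polygonal curve admits such a motion exactly when the balls around its vertices meet $\hat\ell$ in intervals $[a_i,b_i]$ with $a_i\le b_j$ for all $i\le j$.

If $t_\tau\ge a^*$ for all $\tau\in S'$, put $t^-=a^*$. Otherwise name a curve $\tau$ minimizing $t_\tau$, and put $t^-=x(\tau(t_\tau))-R$. In both cases $t^-$ is known, and
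\[
a-2R\le t^-\le a^*,\qquad t^-\le t_\tau\ \text{ for all }\tau\in S'.
\]
Define the right side, the outgoing line $\ell'$ and a time $t^+$ symmetrically. If $t^+<t^-$, raise $t^+$ to $t^-$. Then $t^+-t^-\le D+4R$, and $[t^-,t^+]$ contains all marks of $\pi$ in the group.

\smallskip\noindent\emph{Choosing a scale.}
Let $\theta$ be the distance between the unit directions of $\pi$ before and after the group, with $\theta=0$ if a side is missing. Put $w=t^+-t^-+R$, and add $1/\theta$ to $w$ if $\theta D>\delta$. Then $w$ is known after one more bit, and $w\le5R(D+1)\le10R|I|$. By the pigeonhole principle there is $B=wR^{3i}$, with $0\le i\le l$, such that no vertex of $\sigma$ has a time $t$ with $B<|t-t^-|\le R^3B$. We supply $i$. Note that $R^3B\le H|I|/2$. Call a vertex of $\sigma$ in the group \emph{near} if $|t-t^-|\le B$, and \emph{far} otherwise.

\smallskip\noindent\emph{Ramps.}
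Suppose the left side exists. One edge of $\sigma$ covers the times $[t^--R^3B,t^--B]$. Let $c$ be a point of this edge with time within $B$ of $t^-$. Let $RB\le A\le R^2B$, and let $y\in\ell$ have $x(y)=t^--A$. A \emph{left ramp} makes $\sigma$ continue along $\ell$ to $y$, and then go straight to $c$. We claim that this has error $O(\delta)$.

Fix $\tau\in S'$. Let $z=\sigma(t^--B)$, and let $\hat y$ be the projection of $y$ onto $\hat\ell$. We have $|x(f_\tau(t))-t|\le R$ on $[t_0,t^-]$, so $f_\tau$ reaches $\hat y$ at a time $t_1$ within $R$ of $t^--A$. We build a traversal in three pieces.
\begin{itemize}
\item On $[t_0,t_0+10R]$, Lemma~\ref{lem:diag} passes from the projection of $\sigma$ onto $\hat\ell$ to $f_\tau$, moving forward on $\hat\ell$.
\item On $[t_0+10R,t_1]$, we follow $f_\tau$.
\item On $[t_1,t^--B]$, (F1) shows that $\sigma$ is within $O(A/(R^3B))=O(\delta)$ of the line through $z$ parallel to the axis. Apply Lemma~\ref{lem:diag} to $f_\tau$ and the projection of $\sigma$ onto this line. This traverses the segment $\hat yz$.
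\end{itemize}
All pieces stay within $r_\tau+O(\delta)$ of $\tau$. Replacing $\hat\ell$ and $\hat y$ by $\ell$ and $y$ costs another $O(\delta)$. The directions of $yz$ and $zc$ differ by $O(1/A)$, and $\norm{c-z}=O(B)$. So (F2) deletes $z$ at cost $O(B/A)=O(\delta)$, which proves the claim.

The traversal obtained for $\tau=\pi$ becomes the new parametrization of $\sigma$. In it, $y$ has time $t^--A+O(1)$. Since $t^-+B\ge t^+$, a \emph{right ramp} is defined symmetrically, with a vertex $y'\in\ell'$ of time $t^-+A'+O(1)$. A left ramp changes nothing after $c$, so ramps on the two sides can be combined.

\smallskip\noindent{\bf Case 1:} There is a near vertex. On each side that has a far vertex, build a ramp to the outermost near vertex on that side. Each ramp adds one vertex and removes at least one.

\smallskip\noindent{\bf Case 2:} There is no near vertex. Then both sides exist, since otherwise an end vertex would be near. Build both ramps to $c=\sigma(t^-)$, with $A=\lambda R^2B$ and $A'=(1-\lambda)R^2B$ for some $\lambda\in[\delta,1-\delta]$. The new vertices are $y,c,y'$. If the group had at least three vertices of $\sigma$, any $\lambda$ will do. Otherwise let $c_1,c_2$ be its vertices in order, where possibly $c_1=c_2$. We show that the surplus vertices can be deleted.

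The old curve $\sigma$ is straight within time $R^3B$ of $t^-$. Applying (F1) on both sides gives $\theta=O(1/(R^3B))$. This rules out $B\ge w\ge1/\theta$, so $\theta D\le\delta$. Let $\Pi$ be the projection onto the hyperplane orthogonal to the axis. On $\ell$, inside the slab, $\Pi$ equals $\Pi c_1$ up to $O(\delta)$.

The line $\ell'$ makes an angle $O(\theta+1/(H^2|I|))$ with the axis. The points $c$ and $y'$ are within $O(H|I|)$ of $c_2$. If $\theta>0$, they are also within $O(D+R^2B)$ of $c_2$, because the group then has a mark in $[t^-,t^+]$. So $\Pi y'$ equals $\Pi c_2$ up to $O(\delta)$, and so does $\Pi c$ if $c\in\ell'$. Since $c$ lies on $\ell$, on $c_1c_2$ or on $\ell'$, the point $\Pi c$ is within $O(\delta)$ of the segment from $\Pi c_1$ to $\Pi c_2$. This segment has length $O(1)$. Indeed, $y$ and $y'$ are within $O(1)$ of the old points $\sigma(t^--A)$ and $\sigma(t^-+A')$, whose projections differ by $O(\delta)$ by (F1).

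We can therefore choose $\lambda\in[\delta,1-\delta]$ with $\Pi c=(1-\lambda)\Pi c_1+\lambda\Pi c_2+O(\delta)$. We have $x(c)-x(y)=A+O(1)$ and $x(y')-x(c)=A'+O(B)$. So $c$ is within $O(\delta)$ of the segment $yy'$, and (F2) deletes it. If $c_1=c_2$, we take $\lambda=1/2$. Then $y'$ is within $O(\delta)$ of a point of $\ell$ beyond $y$, so (F2) also deletes $y$, and (b) holds.

\smallskip
In all cases the new group lies in $I'=[t^--2R^2B,t^-+2R^2B]$. If no ramp was built, then $D'=D$ and $|I'|\le20R^{3l+3}(D+1)$, so (a) holds. If a ramp was built and we are not in the case $c_1=c_2$, then $D'\ge B$, so (a) holds again.
\end{proof}

\begin{lemma}\label{lem:cont}
$(T,T^l,\dist_C)$ is $\big(O(l),(l/\eps)^{O(l(d+l^2))}\big)$-compressible.
\end{lemma}

\begin{proof}
We process groups depth first, starting with all marks and the window $[0,L]$. A group without vertices of $\sigma$ needs no work. To any other group we apply Lemma~\ref{lem:step}. In case (b) the group is finished. If $|I'|\le H^{8l+4}$, we finish it by giving each vertex time up to $1$, using $O(l\log H)$ bits per vertex.

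Otherwise put $\lambda_i=|I'|H^{-4i}$. There are fewer than $2l$ gaps between consecutive marks of the group. So for some $i\in[2l]$, no gap has length in $(\lambda_{i+1},\lambda_i]$. Cut the group at all gaps longer than $\lambda_i$. By (a) the longest gap is at least $|I'|/(4lH)>\lambda_1$, so there are at least two pieces. Each piece has diameter at most $2l\lambda_{i+1}$. Hence $O(l\log H)$ bits specify an interval $J$ of length $H\lambda_{i+1}\ge1$ containing it. We recurse on the pieces with these intervals.

We check that each $J$ is a window when its turn comes. Since $|J|\le H^{-6}|I|$, induction shows that a group with window $I$ stays within $2H|I|$ of $I$ throughout its recursion. Sibling intervals have equal length, and $\lambda_i=H^3|J|$. So the marks of a sibling stay at distance at least $(H^3-2H-2)|J|\ge H^2|J|$ from $J$. Marks outside the parent group are at distance at least $(H^2-2H)|I|\ge H^2|J|$.

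The number of marks never grows, and every internal node of the recursion has at least two children. So at most $4l$ groups are processed. Including the final rounding, the total error is $O(l\delta)$. We name $O(l)$ curves and supply $O(l(d\log R+l\log H))=O(l(d+l^2)\log(l/\eps))$ bits.
\end{proof}

One distance takes $\tilde O(mld)$ time~\cite{AG}. The decoder reads the named curves only for one simplification, one distance and $O(l)$ scans. Theorem~\ref{thm:frame} now gives the following.

\begin{theorem}\label{thm:cont}
With probability at least $4/5$, a $(1+\eps)$-approximate $(k,T^l)$-median under the continuous Fr\'echet distance can be computed in time $\tilde O(nmdkl)+\tilde O(m)\cdot(kl/\eps)^{O(kl(d+l^2))}$.
\end{theorem}

\section{Hardness of $k$-median clustering under discrete Fr\'echet and Hausdorff distances}\label{sec:hard}

We use randomized Gap-ETH~\cite{Din,MR} in its standard bounded-occurrence form. It concerns 3-CNF formulas with $M$ clauses in which each variable occurs at most some fixed number of times. It states that, for some $\eta_0>0$, no $O(2^{\eta_0M})$-time algorithm distinguishes satisfiable formulas from those in which every assignment violates at least $\eta_0M$ clauses.

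\begin{theorem}\label{thm:hard}
Under Gap-ETH there is $\gamma>0$ such that the following hold for both $\dist_F$ and $\dist_H$.
\begin{itemize}
\item[(a)] For all fixed $k\ge2$, $l\ge6$ and $0<\eps\le\gamma$, no $(1+\eps)$-approximation algorithm runs in time $O((nmd)^{\gamma kl/\eps})$. The same holds for $k=1$, $l=6$.
\item[(b)] For all fixed $k\ge2$, $l\ge6$ and $d\ge2k+4$ with $kl\ge1/\gamma$, no approximation scheme runs in time $O((nm)^{\gamma kl}(1/\eps)^{\gamma kdl})$.
\end{itemize}
\end{theorem}

In particular, there is no $f(k,l,\eps)\cdot\mathrm{poly}(nmd)$-time scheme, even for one center with six points. We pass through a covering problem in the style of Feige~\cite{Fei}. Encoding many choices by a mean of basis vectors, with one extra coordinate per cluster, also underlies the Euclidean lower bounds of~\cite{CKSS,KM}. Below, $\eta>0$ is a small constant and $M$ is large. Hidden constants do not depend on $k,l,d,\eps,\eta$ unless indicated.

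\paragraph*{The covering instance.}
Put $b=\lfloor(l-1)/5\rfloor$ and $\xi=\eps/\eta$; we will have $\xi\le1/200$. Let $s=\lfloor\eta/(2000\xi)\rfloor$ for (a), and $s=1$ for (b). Each \emph{slot} $(i,j)\in[k]\times[b]$ owns $s$ \emph{blocks}, so there are $K=kbs$ blocks. Slots with $i\le k/2$ own clause blocks, and the others own variable blocks. When $k=b=1$, the only slot owns $\lfloor s/2\rfloor$ clause blocks and $\lceil s/2\rceil$ variable blocks. Distribute the clauses and the variables evenly among the blocks of their kind.

A \emph{label} of a variable block is an assignment to its variables. A label of a clause block is an assignment to the variables of its clauses that satisfies them all. There are $2^{O(M/K)}$ labels. We create two kinds of \emph{elements}.
\begin{itemize}
\item For each occurrence of a variable $v$ in a clause and each $\beta'\in\{0,1\}$, there is an element that \emph{involves} the block of the clause and the block of $v$. It is covered by the labels of the former with $v=\beta'$, and by the labels of the latter with $v\ne\beta'$.
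\item For each block there are $\lceil M/K\rceil$ elements that involve only this block. They are covered by all its labels.
\end{itemize}
Let $G(e)$ be the set of $i$ such that some slot $(i,j)$ owns a block involved in $e$. Then $|G(e)|\le2$, and each $i\in G(e)$ has exactly one such slot. Each block is involved in $O(M/K)$ elements, and each $i$ lies in $O(M/k)$ sets $G(e)$.

\begin{lemma}\label{lem:cover}
If the formula is satisfiable, one label per block covers all elements. If at most $(1+\eta)K$ labels cover all but $O(\eta M)$ elements, some assignment violates only $O(\eta M)$ clauses.
\end{lemma}

\begin{proof}
For the first claim, restrict a satisfying assignment to each block. For the second, the elements of the second kind show that $O(\eta K)$ blocks have no chosen label. Hence $O(\eta K)$ blocks have more than one. Assign the variables according to the variable blocks with a unique label, and arbitrarily elsewhere. Discard each clause that has an uncovered element, or an element involving a block without a unique label. This discards $O(\eta M)$ clauses. In a remaining clause both elements of every occurrence are covered, so the two labels agree on that variable. The clause is therefore satisfied.
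\end{proof}

\paragraph*{The clustering instance.}
Write $\reals^d=\reals\times\reals^k\times\reals^{d-k-1}$, and let $z_0$ and $z_1,\dots,z_k$ be the standard bases of the first two factors. Give each label $x$ a unit vector $v_x$ in the third factor. For (a) these vectors are orthonormal. For (b) their pairwise distances are at least $60\sqrt\xi$. Put
\[
r=\frac{401}{2\sqrt{400+1/s}},\qquad\rho=(1+\xi)r,\qquad\text{so that }10<r<\rho<10.1.
\]

\begin{lemma}\label{lem:ball}
Fix $i\in[k]$. (i) For any $s$ labels, some ball of radius $r$ contains $21z_i$, $2z_i$ and their points $z_i+v_x$. (ii) A ball of radius $\rho$ that contains $21z_i$ contains at most $(1+\eta)s$ points $z_i+v_x$.
\end{lemma}

\begin{proof}
Move the origin to $21z_i$. The label points become $q_x=v_x-20z_i$, with $\norm{q_x}^2=401$. For a set of labels, the means $\bar q$ and $\bar v$ satisfy $\norm{\bar q}^2=400+\norm{\bar v}^2$.

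(i) Here $\langle\bar q,q_x\rangle=\norm{\bar q}^2=400+1/s$, so $2r\norm{\bar q}=401$. The point $y=r\bar q/\norm{\bar q}$ has $\norm y=\norm{y-q_x}=r$. Since $r/\norm{\bar q}\ge1/2$, we also have $\norm{y+19z_i}^2\le r^2+361-380$.

(ii) Let $y$ be the center of the ball, and take any nonempty set of label points in it. Averaging gives $401\le\rho^2-\norm y^2+2\norm y\norm{\bar q}$. Since $\norm y\le\rho\le\norm{\bar q}$, the right side is at most $2\rho\norm{\bar q}$. Hence $\norm{\bar q}^2\ge(400+1/s)(1-2\xi)$, and $\norm{\bar v}^2\ge1/s-802\xi$. In case (a), $t$ labels have $\norm{\bar v}^2=1/t$, so $t\le s/(1-\eta/2)\le(1+\eta)s$. In case (b), two labels would have $\norm{\bar v}^2\le1-900\xi$, which is impossible.
\end{proof}

Every input visits \emph{stations} $j=1,\dots,l-2b$ in order. Points at station $j$ are given relative to $100jz_0$. At each station $j>b$, every input has the two points $\pm rz_0$. At stations $j\le b$ the inputs are as follows.
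\begin{itemize}
\item For each $i\in[k]$ there are $\lceil M/k\rceil$ copies of \emph{anchor} $i$, with the points $0,21z_i,0$.
\item For each element $e$ there is one input. It has the \emph{tag} $-12|G(e)|^{-1/2}\sum_{i\in G(e)}z_i$, followed by points for each $i\in G(e)$. If slot $(i,j)$ owns a block involved in $e$, these are the points $z_i+v_x$ for the labels $x$ of that slot that cover $e$. Otherwise there is the single point $2z_i$.
\end{itemize}
Thus $n=O(M)$ and $m=2^{O(M/K)}$. Since $\dist_H\le\dist_F$, the next lemma handles both distances.

\begin{lemma}\label{lem:gap}
If the formula is satisfiable, there is a solution of cost at most $rn$ under $\dist_F$. If there is a solution of cost at most $(1+\eps)rn$ under $\dist_H$, some assignment violates only $O(\eta M)$ clauses.
\end{lemma}

\begin{proof}
Choose one label per block so that all elements are covered. Let $y_{ij}$ be the center of the ball from Lemma~\ref{lem:ball}(i) for the $s$ labels of slot $(i,j)$. Center $i$ has the points $-8z_i,y_{ij},-8z_i$ at station $j\le b$, and the point $0$ at every other station. It has $l$ points, and it is within $r$ of anchor $i$.

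Let $e$ be covered by a chosen label of a slot of $i$. At each station $j\le b$, all points of $e$ are within $10$ of $-8z_i$. One of them is within $r$ of $y_{ij}$, namely $2z_i$ or the point of the covering label. Match this point to all three center points, the earlier points to the first, and the later points to the third. So $e$ is within $r$ of center $i$, which proves the first claim.

For the second claim, note that all input points are within $21$ of their station. If a center is within $\rho$ of an input, each of its points is near exactly one station, and each station has such a point. Distance less than $r$ would need two points at every station $j>b$. That makes $b+2(l-3b)>l$ points in all. So every input costs at least $r$. Say that a center \emph{serves} the inputs within $\rho$ of it. As $\eps=\eta\xi$, at most $\eta n$ inputs are not served.

For each served anchor $i$, fix a center $c_i$ serving it. At each station $j\le b$, it has a point $y_{ij}$ within $\rho$ of $21z_i$. Every point within $\rho$ of $y_{ij}$ has a positive $z_i$-coordinate. So $c_i$ serves no other anchor, and the $c_i$ are distinct. Only $O(\eta k)$ anchors are unserved, so there are $O(\eta k)$ other centers.

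Each of these other centers has a station $j\le b$ with at most $l/b\le10$ of its points. If it serves $e$, one of these points $y$ is within $\rho$ of the tag of $e$. Then $\norm y<23$, and $|\langle y,z_i\rangle|\ge(12-\rho)/\sqrt2>1$ for some $i\in G(e)$. At most $10\cdot23^2$ indices $i$ arise in this way, so the center serves $O(M/k)$ elements. Hence the centers $c_i$ serve all but $O(\eta M)$ elements.

For each served anchor $i$ and each $j\le b$, choose the labels $x$ of slot $(i,j)$ with $\norm{y_{ij}-z_i-v_x}\le\rho$. By Lemma~\ref{lem:ball}(ii), at most $(1+\eta)K$ labels are chosen. Suppose $c_i$ serves $e$. Then each $y_{ij}$ is within $\rho$ of a point of $e$ at station $j$ with positive $z_i$-coordinate, so $i\in G(e)$. Take the $j$ for which $(i,j)$ owns a block involved in $e$. There this point is $z_i+v_x$ for a label $x$ covering $e$, and $x$ was chosen. Lemma~\ref{lem:cover} finishes the proof.
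\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $\eta$ so that the bound in Lemma~\ref{lem:gap} is below $\eta_0M$. Then the cost of a $(1+\eps)$-approximate solution decides the gap problem. (Coordinates can be rounded to $O(\log(d/\eps))$ fractional bits at the price of a constant factor in $\eps$.) Building the instance and evaluating a solution take time $2^{O(M/K)}$. In both parts $K$ tends to infinity as $\gamma\to0$, so this is $O(2^{\eta_0M})$ for small $\gamma$.

In (a) we have $K=\Omega(\eta^2kl/\eps)$ and $nmd=2^{O(M/K)}$. The assumed algorithm takes time $2^{O(\gamma M/\eta^2)}$.

In (b) we have $K=\Omega(kl)$. The vectors $v_x$ lie on a sphere of dimension $d-k-2\ge d/2$. Lifting a grid to this sphere places $\Lambda$ vectors at pairwise distance $\Omega_d(\Lambda^{-2/d})$. With $\Lambda=2^{O(M/K)}$ labels, we may thus take $1/\eps=2^{O(M/(Kd))}$. The assumed algorithm takes time $2^{O(\gamma M)}$.

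For small $\gamma$, both bounds contradict Gap-ETH.
\end{proof}

\section{Conclusion}

For the discrete Fr\'echet and Hausdorff distances in arbitrary dimension, the best exponent of the input size is $\Theta(kl/\eps)$ under Gap-ETH, for all $k\ge2$, $l\ge6$ and small $\eps$. Our lower bound does not cover $l\le5$, nor the dependence on $l$ when $k=1$. For the continuous Fr\'echet distance we obtained near-linear time, but we do not claim that the exponent $kl(d+l^2)$ is optimal. We leave open whether that problem has a near-linear time scheme for unbounded $k$, and whether the time for DTW can be made near-linear in $m$ in fixed dimension.

\begin{thebibliography}{99}\small
\bibitem{ADK} A. Aggarwal, A. Deshpande, R. Kannan. Adaptive sampling for $k$-means clustering. APPROX 2009.
\bibitem{AG} H. Alt, M. Godau. Computing the Fr\'echet distance between two polygonal curves. IJCGA, 1995.
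\bibitem{BDG} K. Buchin, A. Driemel, J. Gudmundsson, M. Horton, I. Kostitsyna, M. L\"offler, M. Struijs. Approximating $(k,\ell)$-center clustering for curves. SODA 2019.
\bibitem{BDGPR} M. Buchin, A. Driemel, K. van Greevenbroek, I. Psarros, D. Rohde. Approximating length-restricted means under dynamic time warping. arXiv:2112.00408.
\bibitem{BDR} M. Buchin, A. Driemel, D. Rohde. Approximating $(k,\ell)$-median clustering for polygonal curves. SODA 2021.
\bibitem{CH} S.-W. Cheng, H. Huang. Curve simplification and clustering under Fr\'echet distance. SODA 2023.
\bibitem{CDRSS} V. Cohen-Addad, A. Draganov, M. Russo, D. Saulpic, C. Schwiegelshohn. A tight VC-dimension analysis of clustering coresets with applications. SODA 2025.
\bibitem{CKSS} V. Cohen-Addad, Karthik C. S., D. Saulpic, C. Schwiegelshohn. Near-optimal bounds for parameterized Euclidean $k$-means. arXiv:2603.28268.
\bibitem{CKPR} J. Conradi, B. Kolbe, I. Psarros, D. Rohde. Fast approximations and coresets for $(k,\ell)$-median under dynamic time warping. SoCG 2024.
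\bibitem{Din} I. Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC, 2016.
\bibitem{DHPS} A. Driemel, J. H\"ockendorff, I. Psarros, C. Sohler. A near-linear time approximation scheme for $(k,\ell)$-median clustering under discrete Fr\'echet distance. arXiv:2508.07008.
\bibitem{DHPSY} A. Driemel, J. H\"ockendorff, I. Psarros, C. Sohler, D. Yue. Near linear time approximation schemes for clustering of partially doubling metrics. arXiv:2603.24336.
\bibitem{DKS} A. Driemel, A. Krivo\v{s}ija, C. Sohler. Clustering time series under the Fr\'echet distance. SODA 2016.
\bibitem{DPS} A. Driemel, I. Psarros, M. Schmidt. Sublinear data structures for short Fr\'echet queries. Preprint, 2019.
\bibitem{Fei} U. Feige. A threshold of $\ln n$ for approximating set cover. J. ACM, 1998.
\bibitem{Gon} T. Gonzalez. Clustering to minimize the maximum intercluster distance. Theor. Comput. Sci., 1985.
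\bibitem{KM} Karthik C. S., D. Minzer. Almost optimal lower bounds under Almost ETH for approximating Euclidean $k$-means. arXiv:2611.14892.
\bibitem{LS} M. Langberg, L. Schulman. Universal $\eps$-approximators for integrals. SODA 2010.
\bibitem{LW} N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem{MR} P. Manurangsi, P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. ICALP 2017.
\bibitem{MRSS} A. Munteanu, M. Russo, D. Saulpic, C. Schwiegelshohn. Terminal dimension reduction for time series with applications. arXiv:2607.09490.
\bibitem{NT} A. Nath, E. Taylor. $k$-Median clustering under discrete Fr\'echet and Hausdorff distances. SoCG 2020; arXiv:2004.00722.
\bibitem{She19} V. Shenmaier. A structural theorem for center-based clustering in high-dimensional Euclidean space. LOD 2019.
\bibitem{She21} V. Shenmaier. Linear-size universal discretization of geometric center-based problems in fixed dimensions. arXiv:2108.10900.
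\end{thebibliography}

\appendix
\section{Computing simplifications}\label{app}

Let $\rho^*=\inf_{c\in C}\dist(p,c)$.

\paragraph*{Hausdorff distance.}
Farthest-point traversal~\cite{Gon} takes $O(mld)$ time and selects $l$ points of $p$ whose covering radius is at most twice the optimal $l$-center radius. That optimal radius is at most $\rho^*$, so $\beta=2$.

\paragraph*{Discrete Fr\'echet distance.}
We use the doubling method, as in~\cite{DPS}. Scan $p$ with a threshold $\lambda$, initially $0$. Keep the first point, and keep a later point if it is farther than $\lambda$ from the last kept point. When $l+1$ points are kept, let $\nu>\lambda$ be the least distance between consecutive ones. Two consecutive kept points are matched to a common vertex of an optimal center, so $\nu\le2\rho^*$. Set $\lambda=2\nu$ and rescan the kept points, which removes at least one.

The threshold at least doubles each time, so the kept points stay within $2\lambda\le8\rho^*$ of the scanned prefix under $\dist_F$. This gives $\beta=8$ in $O(mld)$ time.

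\paragraph*{Continuous Fr\'echet distance.}
The \emph{deviation} of a subcurve is its Fr\'echet distance to the segment joining its endpoints. Starting from $p$, split the piece of largest deviation at its middle vertex, $l\lceil\log_2m\rceil$ times or until all deviations vanish. Keep the partition whose largest deviation was smallest.

Fix a matching of $p$ to an optimal center. A piece matched into a single edge has deviation at most $2\rho^*$. So each level of the halving tree has fewer than $l$ pieces of larger deviation, and the kept partition has none. Its endpoints form a curve $p'$ with $O(l\log m)$ vertices and $\dist_C(p,p')\le2\rho^*$.

A $4$-simplification of a curve with $N$ vertices can be computed in $O(dN^3\log N)$ time~\cite{BDG}. Applied to $p'$, it gives a center within $2\rho^*+4\cdot3\rho^*$ of $p$. Thus $\beta=14$, in time $\tilde O(mld+l^3d)$.

\end{document}
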